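\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Dirac reduction of Poisson vertex algebras by arbitrary constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
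\pagestyle{plain}

\begin{abstract}
De Sole, Kac and Valeri constructed the Dirac reduction of a local or non-local Poisson vertex algebra, assuming that the matrix of $\lambda$-brackets of the constraints is invertible. We remove this assumption. For every prime differential ideal, we show that the gauge invariant rational functions on the constraint variety form a non-local Poisson vertex algebra. We find the exact condition under which Dirac's formula makes the whole quotient algebra a Poisson vertex algebra. We also prove that reduction preserves the rationality of Poisson structures, as these authors conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $I$ be an ideal for the associative product of a Poisson algebra $P$. Following Dirac \cite{Dir50}, one says that $a\in P$ is first class if $\{a,I\}\subset I$. The first class elements form a Poisson subalgebra $N$, and
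\begin{equation}\label{eq:classical}
N/(N\cap I)\subset P/I
\end{equation}
is a Poisson algebra. No assumption on $I$ is needed; see \cite{Kim93,GLMV94}, and \cite{MR86,Cou90,CF04} for geometric versions. If $I$ is generated by elements $\theta_i$ with invertible matrix $(\{\theta_i,\theta_j\})$, we get all of $P/I$ with the Dirac bracket. If $\{I,I\}\subset I$, we get the Hamiltonian reduction. Dirac's formula with a pseudoinverse in place of the inverse matrix was studied in \cite{Cha15}.

For Poisson vertex algebras (PVAs) the two extreme cases are known. Hamiltonian reduction underlies the theory of classical $\mc W$-algebras, see e.g. \cite{DSKV13}. At the other extreme, let $\mc V$ be a non-local PVA in the sense of \cite{DSK13}, let $\theta_1,\dots,\theta_m\in\mc V$ generate the differential ideal $\mc I$, and let $C_{\alpha\beta}(\lambda)=\{{\theta_\beta}_\lambda\theta_\alpha\}$. De Sole, Kac and Valeri proved in \cite[Thm.2.2]{DSKV14a} that, if $C(\partial)$ is invertible over $\mc V((\partial^{-1}))$, then
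\begin{equation}\label{eq:DSKV}
\{a_\lambda b\}-\sum_{\alpha,\beta}\{{\theta_\beta}_{\lambda+\partial}b\}_\to(C^{-1})_{\beta\alpha}(\lambda+\partial)\{a_\lambda\theta_\alpha\}
\end{equation}
is a PVA $\lambda$-bracket on $\mc V$ which descends to $\mc V/\mc I$. This theorem was extended to double PVAs in \cite{DSKV15}, and to the super case by Lee, Song and Suh \cite{LSS23}. The latter also introduced a modified Dirac bracket, in which $C$ is inverted after passing to $\mc V/\mc I$, and used it to describe classical $\mc W$-algebras. All these constructions need an inverse of the constraint matrix, so they exclude gauge symmetries and dependent constraints.

In the present paper we reduce an arbitrary non-local PVA $\mc V$ by an arbitrary differential ideal $\mc I$, not necessarily finitely generated. We define a subalgebra $\mc O\subset\mc V/\mc I$ of observables, analogous to \eqref{eq:classical}, a Dirac $\lambda$-bracket of observables, and a canonical PVA $\mc V^D\subset\mc O$ (Theorem \ref{thm:main}). The main consequences are the following.
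\begin{enumerate}[(1)]
\item If $\mc I$ is prime, the observables in the field of fractions of $\mc V/\mc I$ form a differential subfield and a non-local PVA, with no further hypothesis. For finitely many constraints they are exactly the invariants of the gauge transformations given by $\Ker C$ (Theorem \ref{thm:prime}).
\item For arbitrary $\theta_1,\dots,\theta_m$, a formula of type \eqref{eq:DSKV} makes all of $\mc V/\mc I$ a PVA if and only if the linear systems $C(\lambda+\partial)X(\lambda)=\{a_\lambda\theta\}$ are solvable modulo $\mc I$. Also, $\mc V^D=\mc O$ whenever $CGC=C$ modulo $\mc I$ for some $G$. This covers both extreme cases above (Theorem \ref{thm:finite}).
\item The compatibility theorem \cite[Thm.2.3]{DSKV14a} holds in these situations, and $\mc I$ only has to be a PVA ideal for the first $\lambda$-bracket (Theorem \ref{thm:compatible}).
\item Reduction by a prime ideal preserves rationality (Section \ref{sec:rational}). This proves the rationality statements conjectured in \cite[Rem.5.5, 6.4, 7.2]{DSKV14a}.
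\end{enumerate}
In view of \eqref{eq:classical} one might expect that $\mc O$ itself is always a PVA. This is false, even for local $\mc V$ and prime $\mc I$ (Proposition \ref{prop:counter}). So the passage to the field of fractions in (1) cannot be omitted.

Our first class elements are formal combinations of the constraints with pseudodifferential coefficients. They do not belong to any algebra, so the finite-dimensional argument does not apply directly. The proof in \cite{DSKV14a} is based on computing the $\lambda$-brackets of the entries of $C^{-1}$. When $C$ is degenerate the coefficients are not unique, and we have no control over their $\lambda$-brackets. We show instead that these $\lambda$-brackets drop out of every triple bracket (Lemma \ref{lem:stationary}). We do not address the reduction of the association relation \cite[Ansatz 6.5]{DSKV14a}, for which see \cite{DSKV14b}.

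The ground field $\mb F$ has characteristic zero.

\section{Non-local Poisson vertex algebras}\label{sec:pva}

\subsection{The axioms in symmetric form}

Our reference for this subsection is \cite{DSK13}. Let $\mc V$ be a commutative unital algebra with a derivation $\partial$. For $X=\sum x_n\partial^n\in\mc V((\partial^{-1}))$ we denote by $X(\lambda)=\sum x_n\lambda^n$ its symbol and by $X^*=\sum(-\partial)^n\circ x_n$ its adjoint. Given a linear map $\{\cdot\,_\lambda\,\cdot\}:\mc V\otimes\mc V\to\mc V((\lambda^{-1}))$, let $(b|a)$ be the operator with symbol $\{a_\lambda b\}$. The map is a \emph{skewsymmetric $\lambda$-bracket} if
\begin{equation}\label{eq:axioms}
(\partial b|a)=\partial\circ(b|a),\qquad (bc|a)=b(c|a)+c(b|a),\qquad (a|b)=-(b|a)^*.
\end{equation}
Taking adjoints gives the other sesquilinearity condition and the right Leibniz rule:
\begin{equation}\label{eq:right}
(b|\partial a)=-(b|a)\circ\partial,\qquad (c|ab)=(c|a)\circ b+(c|b)\circ a.
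\end{equation}

For a vector space $U$, let $U_{\lambda,\mu}$ be the quotient of $U[[\lambda^{-1},\mu^{-1},\nu^{-1}]][\lambda,\mu,\nu]$ by the image of $\nu-\lambda-\mu$. Expansion in the domain $|\mu|>|\lambda|$ identifies it with a subspace of $U((\lambda^{-1}))((\mu^{-1}))$. By \cite[Lem.2.4]{DSK13}, for every subspace $U'\subset U$ we have
\begin{equation}\label{eq:subspace}
U_{\lambda,\mu}\cap U'((\lambda^{-1}))((\mu^{-1}))=U'_{\lambda,\mu}.
\end{equation}

\begin{definition}
A \emph{(non-local) PVA} is a differential algebra $\mc V$ with a skewsymmetric $\lambda$-bracket which is \emph{admissible}, i.e. $\{a_\lambda\{b_\mu c\}\}\in\mc V_{\lambda,\mu}$ for all $a,b,c$, and satisfies the \emph{Jacobi identity}
$$
J(a,b,c):=\{a_\lambda\{b_\mu c\}\}-\{b_\mu\{a_\lambda c\}\}-\{\{a_\lambda b\}_{\lambda+\mu}c\}=0 .
$$
The last two terms are viewed as elements of $\mc V_{\lambda,\mu}$ through the expansions in the domains $|\lambda|>|\mu|$ and $|\lambda|>|\lambda+\mu|$ respectively.
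\end{definition}

Put $\lambda_1=\lambda$, $\lambda_2=\mu$, $\lambda_3=-\nu-\partial$, where $\partial$ acts on the coefficients. This invertible substitution identifies $\mc V_{\lambda,\mu}$ with the quotient of $\mc V[[\lambda_1^{-1},\lambda_2^{-1},\lambda_3^{-1}]][\lambda_1,\lambda_2,\lambda_3]$ by the image of $\lambda_1+\lambda_2+\lambda_3+\partial$. Hence
$$
(\gamma P)(\lambda_1,\lambda_2,\lambda_3)=P(\lambda_2,\lambda_3,\lambda_1)
$$
defines an automorphism $\gamma$ of $\mc V_{\lambda,\mu}$ with $\gamma^3=1$. It preserves $U_{\lambda,\mu}$ for every $\partial$-invariant subspace $U\subset\mc V$. In the original variables, $\gamma P=P(\mu,-\lambda-\mu-\partial)$ and $\gamma^2P=P(-\lambda-\mu-\partial,\lambda)$. For an admissible skewsymmetric $\lambda$-bracket, \eqref{eq:axioms} gives
\begin{align*}
\gamma\{b_\lambda\{c_\mu a\}\}&=\{b_\mu\{c_{-\lambda-\partial}a\}\}=-\{b_\mu\{a_\lambda c\}\},\\
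\gamma^2\{c_\lambda\{a_\mu b\}\}&=\{c_{-\lambda-\mu-\partial}\{a_\lambda b\}\}=-\{\{a_\lambda b\}_{\lambda+\mu}c\}.
\end{align*}
Here the two substitutions take the domain $|\mu|>|\lambda|$ to the two domains in the definition. Therefore
\begin{equation}\label{eq:jacobi}
J(a,b,c)=\{a_\lambda\{b_\mu c\}\}+\gamma\{b_\lambda\{c_\mu a\}\}+\gamma^2\{c_\lambda\{a_\mu b\}\}.
\end{equation}

For $P\in\mc V((\lambda^{-1}))((\mu^{-1}))$ and $X\in\mc V((\partial^{-1}))$ we set
\begin{gather*}
P\circ_1X=P(\lambda+\partial,\mu)_\to X(\lambda),\qquad
P\circ_2X=P(\lambda,\mu+\partial)_\to X(\mu),\\
X\circ P=X(\lambda+\mu+\partial)P(\lambda,\mu).
\end{gather*}
The arrow means that $\partial$ acts on the factor to its right, and $(\lambda+\mu+\partial)^n$ is expanded in non-negative powers of $\lambda+\partial$. These are two right actions and one left action of $\mc V((\partial^{-1}))$, and they commute with each other.

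The three actions preserve $\mc V_{\lambda,\mu}$ (cf. \cite[Lem.2.3]{DSK13}). In fact, in the symmetric variables, $P\circ_1X$, $P\circ_2X$ and $X^*\circ P$ are given by one rule, for $i=1,2,3$ respectively: replace $\lambda_i$ by $\lambda_i+\partial$ in $P$ and apply the result to $X(\lambda_i)$. For $i=1,2$ this is the definition. For $i=3$, $P=p\lambda_1^k\lambda_2^l\lambda_3^m$ and $X=x\partial^n$, both expressions equal
$(-\lambda-\mu-\partial)^n\big(x\,(-\lambda-\mu-\partial)^mp\big)\lambda^k\mu^l$.
It follows that
\begin{equation}\label{eq:equivariance}
\gamma(Z^*\circ P\circ_1X\circ_2Y)=Y^*\circ(\gamma P)\circ_1Z\circ_2X,\qquad P\in\mc V_{\lambda,\mu}.
\end{equation}

\subsection{Elements with pseudodifferential coefficients}

Consider the right $\mc V((\partial^{-1}))$-module $\mc M=\mc V\otimes_{\mb F}\mc V((\partial^{-1}))$, and identify $a\in\mc V$ with $a\otimes1$. For elements $u=\sum a_i\otimes X_i$, $v=\sum b_j\otimes Y_j$, $w=\sum c_k\otimes Z_k$ of $\mc M$, and $Y=\sum y_n\partial^n$, we define
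\begin{gather*}
(w|v)=\sum_{j,k}Z_k^*\circ(c_k|b_j)\circ Y_j,\qquad
\delta_u(Y)=\sum_n(y_n|u)(\lambda)\,\mu^n,\\
T(u,v,w)=\sum_{i,j,k}Z_k^*\circ\{{a_i}_\lambda\{{b_j}_\mu c_k\}\}\circ_1X_i\circ_2Y_j.
\end{gather*}
Clearly $(v|w)=-(w|v)^*$ and $\delta_u(1)=0$. In general $\delta_u(Y)$ lies only in $\mc V((\lambda^{-1}))((\mu^{-1}))$, and not in $\mc V_{\lambda,\mu}$.

\begin{lemma}\label{lem:T}
\begin{enumerate}[(a)]
\item For every skewsymmetric $\lambda$-bracket we have
\begin{equation}\label{eq:product}
\delta_u(w|v)=T(u,v,w)+\sum_k\delta_u(Z_k^*)\circ_2(c_k|v)+\sum_j(w|b_j)\circ\delta_u(Y_j).
\end{equation}
\item If $\mc V$ is a PVA, then $T(u,v,w)\in\mc V_{\lambda,\mu}$ and
\begin{equation}\label{eq:cyclic}
T(u,v,w)+\gamma T(v,w,u)+\gamma^2T(w,u,v)=0.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\delta_{a\otimes X}(Y)=\delta_a(Y)\circ_1X$, and $\circ_1$ commutes with the other two actions, it suffices to prove (a) for $u=a\in\mc V$. Applying $\{a_\lambda\,\cdot\}$ to the symbol $X(\mu+\partial)Y(\mu)$ of $X\circ Y$, we get from \eqref{eq:axioms}
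$$
\delta_a(X\circ Y)=\delta_a(X)\circ_2Y+X\circ\delta_a(Y).
$$
We apply this twice to each product $Z_k^*\circ(c_k|b_j)\circ Y_j$, and note that $\delta_a(c|b)=\{a_\lambda\{b_\mu c\}\}$. This gives \eqref{eq:product}.

The first claim of (b) follows from admissibility. By \eqref{eq:jacobi} and \eqref{eq:equivariance}, the left side of \eqref{eq:cyclic} equals $\sum Z_k^*\circ J(a_i,b_j,c_k)\circ_1X_i\circ_2Y_j=0$.
\end{proof}

\begin{lemma}\label{lem:localization}
If $\mc V$ is a PVA and $S\subset\mc V$ is a multiplicative set, then $\mc V'=S^{-1}\mc V$ is a PVA.
\end{lemma}
\begin{proof}
The quotient rule extends the $\lambda$-bracket uniquely to a skewsymmetric $\lambda$-bracket on $\mc V'$. For $a=a_1/s$ we have $(\cdot\,|a)=(\cdot\,|u)$, where $u=a_1\otimes s^{-1}-s\otimes a_1s^{-2}$. Choose $v,w$ in the same way for $b,c\in\mc V'$. Then $\{a_\lambda\{b_\mu c\}\}=\delta_u(w|v)$. In \eqref{eq:product}, the term $T(u,v,w)$ involves only triple brackets of elements of $\mc V$, while $\delta_u(Y_j)$ and $\delta_u(Z_k^*)$ lie in $\mc V'((\lambda^{-1}))$. So all terms lie in $\mc V'_{\lambda,\mu}$, proving admissibility.

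By the Leibniz rule, $J(a,b,cd)=cJ(a,b,d)+dJ(a,b,c)$. Hence, if $J(a,b,\cdot)$ vanishes on $\mc V$, it vanishes on $\mc V'$. Since $J(a,b,c)=\gamma J(b,c,a)$ by \eqref{eq:jacobi}, we can extend the Jacobi identity to $\mc V'$ one argument at a time.
\end{proof}

\section{Dirac reduction by arbitrary constraints}\label{sec:reduction}

Let $\mc V$ be a PVA, let $\mc I\subset\mc V$ be a differential ideal, and let $\Theta\subset\mc V$ be a subspace containing $\mc I$. We call the elements of $\Theta$ the \emph{constraints}. The case $\Theta=\mc I$ gives a reduction of $\mc V$ by $\mc I$, and the case $\mc I=0$ gives a modification of the $\lambda$-bracket of $\mc V$.

We put $\mc A=\mc V/\mc I$ and denote reduction modulo $\mc I$ by a bar. For series or operators, $P\equiv Q$ means that all coefficients of $P-Q$ lie in $\mc I$. This relation is compatible with composition, with adjoints, and with the three actions above. By \eqref{eq:subspace} it is also compatible with $\gamma$.

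\begin{definition}
A \emph{first class lift} of $\bar a\in\mc A$ is an element $u\in a+\Theta\otimes\mc V((\partial^{-1}))\subset\mc M$ such that
$$
(\theta|u)\equiv0\quad\text{for all }\theta\in\Theta.
$$
Since $\mc I\subset\Theta$, this notion does not depend on the representative $a$. We call $\bar a$ an \emph{observable} if it has a first class lift, and we denote by $\mc O\subset\mc A$ the set of observables. If $u,v$ are first class lifts of $\bar a,\bar b$, the \emph{Dirac $\lambda$-bracket} is
\begin{equation}\label{eq:dirac}
\{\bar a_\lambda\bar b\}^D=\ov{(v|u)}(\lambda)\in\mc A((\lambda^{-1})).
\end{equation}
The \emph{Dirac reduction} of $\mc V$ is
$$
\mc V^D=\big\{f\in\mc O\ \big|\ \{f_\lambda\mc O\}^D\subset\mc O((\lambda^{-1}))\big\}.
$$
\end{definition}

Taking adjoints, we see that $\bar a\in\mc O$ if and only if there are finitely many $\theta_j\in\Theta$ and $U_j\in\mc V((\partial^{-1}))$ such that
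\begin{equation}\label{eq:criterion}
(a|\theta)\equiv\sum_jU_j\circ(\theta_j|\theta)\quad\text{for all }\theta\in\Theta.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\mc V$ be a (non-local) PVA, let $\mc I$ be any differential ideal, and let $\Theta\supset\mc I$ be any subspace of $\mc V$.
\begin{enumerate}[(a)]
\item $\mc O$ is a differential subalgebra of $\mc A$ containing $\ov\Theta$. If an observable is invertible in $\mc A$, its inverse is an observable. The bracket \eqref{eq:dirac} is independent of the lifts, it satisfies \eqref{eq:axioms}, and $\{\ov\Theta_\lambda\mc O\}^D=0$.
\item Every differential subalgebra $\mc B\subset\mc O$ such that $\{\mc B_\lambda\mc B\}^D\subset\mc B((\lambda^{-1}))$ is a PVA. In particular, if $\mc O=\mc A$, then $\mc A$ is a PVA.
\item $\mc V^D$ is such a subalgebra, hence it is a PVA.
\item If $\mc A$ is a field, then $\mc V^D=\mc O$, and this is a differential subfield of $\mc A$.
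\end{enumerate}
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:stationary}
If $v,w$ are first class lifts, then $\delta_u(w|v)\equiv T(u,v,w)$ for every $u\in\mc M$.
\end{lemma}
\begin{proof}
Write $v=b+\sum\theta_j\otimes Y_j$ and $w=c+\sum\theta_j\otimes Z_j$, with $\theta_j\in\Theta$. Each summand in the two sums of \eqref{eq:product} contains a factor $\delta_u(1)=0$, or $(\theta_j|v)\equiv0$, or $(w|\theta_j)\equiv0$.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $v=b+\sum_{j=1}^m\theta_j\otimes Y_j$ and $w=c+\sum_{j=1}^m\theta_j\otimes Z_j$ be first class lifts, with $\theta_j\in\Theta$. Let $n\in\Theta\otimes\mc V((\partial^{-1}))$ satisfy $(\theta_j|n)\equiv0$ for $j=1,\dots,m$. Then $(r|n)\equiv0$ for every coefficient $r$ of the operator $(w|v)$.
\end{lemma}
\begin{proof}
Write $n=\sum\eta_l\otimes X_l$ with $\eta_l\in\Theta$. By \eqref{eq:product},
\begin{align*}
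\delta_v(n|w)&=T(v,w,n)+\sum_l\delta_v(X_l^*)\circ_2(\eta_l|w)+\sum_j(n|\theta_j)\circ\delta_v(Z_j),\\
\delta_w(v|n)&=T(w,n,v)+\sum_j\delta_w(Y_j^*)\circ_2(\theta_j|n)+\sum_l(v|\eta_l)\circ\delta_w(X_l).
\end{align*}
All four sums are $\equiv0$. Since $w$ is first class, the coefficients of $(n|w)$ lie in $\mc I\subset\Theta$. Since $v$ is first class, it follows that $\delta_v(n|w)\equiv0$. Similarly $\delta_w(v|n)\equiv0$. Hence $T(v,w,n)\equiv T(w,n,v)\equiv0$, and \eqref{eq:cyclic} gives $T(n,v,w)\equiv0$. By Lemma \ref{lem:stationary}, $\delta_n(w|v)\equiv0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u=a+n$ and $v=b+n'$ be first class lifts. We have $(n'|u)\equiv(v|n)\equiv0$, so
\begin{equation}\label{eq:onelift}
(v|u)\equiv(b|u)\equiv(v|a).
\end{equation}
Thus \eqref{eq:dirac} depends on neither lift. The set $\mc O$ is a subspace containing $1$. By \eqref{eq:right}, the elements $\partial a-n\circ\partial$ and $ab+n\circ b+n'\circ a$ are first class lifts of $\partial\bar a$ and $\bar a\bar b$. If $c\in\mc V$ and $ac\equiv1$, then $c-(ac-1)\otimes c-n\circ c^2$ is a first class lift of $\bar c$. The first two identities \eqref{eq:axioms} for the Dirac bracket follow from its expression as $\ov{(b|u)}$, and the third follows from $(u|v)=-(v|u)^*$. Finally, $0$ is a first class lift of every element of $\ov\Theta$. This proves (a).

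Next, let $f,g,h\in\mc O$ have first class lifts $u,v,w$, and suppose that $\{g_\mu h\}^D$ has coefficients in $\mc O$. We apply \eqref{eq:onelift} to each of these coefficients and use Lemma \ref{lem:stationary}. This gives
\begin{equation}\label{eq:triple}
\{f_\lambda\{g_\mu h\}^D\}^D=\ov{\delta_u(w|v)}=\ov{T(u,v,w)}\in\mc A_{\lambda,\mu}.
\end{equation}
If $f,g,h\in\mc B$, the left side has coefficients in $\mc B$, so it lies in $\mc B_{\lambda,\mu}$ by \eqref{eq:subspace}. This is admissibility. The Jacobi identity follows from \eqref{eq:jacobi}, \eqref{eq:triple} and \eqref{eq:cyclic}. This proves (b).

By (a) and \eqref{eq:right}, $\mc V^D$ is a differential subalgebra of $\mc O$. Let $f,g\in\mc V^D$ and $h\in\mc O$. By skewsymmetry, the Dirac bracket of any two of these three elements has coefficients in $\mc O$. So \eqref{eq:triple} applies to all their cyclic permutations, and \eqref{eq:cyclic} gives
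$$
\{f_\lambda\{g_\mu h\}^D\}^D+\gamma\{g_\lambda\{h_\mu f\}^D\}^D+\gamma^2\{h_\lambda\{f_\mu g\}^D\}^D=0.
$$
Since $f,g\in\mc V^D$, the first two triple brackets lie in $\mc O_{\lambda,\mu}$ by \eqref{eq:subspace}. Hence so does the third. As $h\in\mc O$ is arbitrary, all coefficients of $\{f_\mu g\}^D$ lie in $\mc V^D$. This proves (c).

Finally, let $\mc A$ be a field. Then $\mc A((\partial^{-1}))$ is a skewfield, and $\Theta\otimes\mc A((\partial^{-1}))$ is a right vector space over it. Each $a\in\mc V$ defines a linear functional $\ell_a(\theta\otimes X)=\ov{(a|\theta)}\circ X$ on this space. In the notation of Lemma \ref{lem:gauge}, $\ell_r$ vanishes on the common kernel of $\ell_{\theta_1},\dots,\ell_{\theta_m}$. Hence it is a left linear combination of these functionals. This is condition \eqref{eq:criterion} for $r$. So the Dirac bracket of any two observables has coefficients in $\mc O$, i.e. $\mc V^D=\mc O$. This is a subfield by (a).
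\end{proof}

\subsection{Finitely many constraints}

We say that $\theta_1,\dots,\theta_m\in\Theta$ \emph{generate the constraints} if for each $\theta\in\Theta$ there are $D_\alpha\in\mc V((\partial^{-1}))$ such that
\begin{equation}\label{eq:generate}
(a|\theta)\equiv\sum_\alpha(a|\theta_\alpha)\circ D_\alpha\quad\text{for all }a\in\mc V.
\end{equation}
This holds if $\mc I=0$ and the $\theta_\alpha$ span $\Theta$. By \eqref{eq:right}, it also holds if $\Theta=\mc I$ is the differential ideal generated by the $\theta_\alpha$. Let $C$ be the matrix with entries $C_{\alpha\beta}=(\theta_\alpha|\theta_\beta)$, as in the Introduction.

\begin{theorem}\label{thm:finite}
Suppose that $\theta_1,\dots,\theta_m$ generate the constraints.
\begin{enumerate}[(a)]
\item For $a\in\mc V$, the element $\bar a$ is an observable if and only if the system
\begin{equation}\label{eq:system}
\sum_\beta\ov C_{\alpha\beta}(\lambda+\partial)X_\beta(\lambda)=\ov{\{a_\lambda\theta_\alpha\}},\qquad\alpha=1,\dots,m,
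\end{equation}
has a solution in $\mc A((\lambda^{-1}))^m$. For every solution and every $\bar b\in\mc O$,
\begin{equation}\label{eq:formula}
\{\bar a_\lambda\bar b\}^D=\ov{\{a_\lambda b\}}-\sum_\beta\ov{\{{\theta_\beta}_{\lambda+\partial}b\}}_\to X_\beta(\lambda).
\end{equation}
\item The following conditions are equivalent:
\begin{enumerate}[(i)]
\item for each $a\in\mc V$ one can choose $X_\beta\in\mc A((\lambda^{-1}))$ so that the right side of \eqref{eq:formula} defines a PVA $\lambda$-bracket on $\mc A$ for which all $\bar\theta_\alpha$ are central;
\item the system \eqref{eq:system} is solvable for all $a$ in a set of generators of the differential algebra $\mc V$.
\end{enumerate}
In this case the $\lambda$-bracket in (i) is unique.
\item Suppose that $\ov CG\ov C=\ov C$ for some $G\in\Mat_{m\times m}\mc A((\partial^{-1}))$. Then $\mc V^D=\mc O$, and its $\lambda$-bracket is given by \eqref{eq:DSKV} modulo $\mc I$, with $G$ in place of $C^{-1}$.
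\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:generate}, we may replace each term $\theta\otimes X$ of a lift by $\sum\theta_\alpha\otimes D_\alpha\circ X$. By the adjoint of \eqref{eq:generate}, it suffices to test the first class condition on the $\theta_\alpha$. For $u=a-\sum\theta_\beta\otimes X_\beta$ this condition is \eqref{eq:system}, and \eqref{eq:formula} follows from \eqref{eq:onelift}. This proves (a).

If (i) holds, then setting $b=\theta_\alpha$ gives \eqref{eq:system}. Hence (ii) holds, and the $\lambda$-bracket is the Dirac one. If (ii) holds, then $\mc O=\mc A$ by Theorem \ref{thm:main}(a), and (i) follows from Theorem \ref{thm:main}(a),(b).

To prove (c), let $v,w$ be first class lifts involving only $\theta_1,\dots,\theta_m$, and let $r$ be a coefficient of $(w|v)$. Let $\rho$ be the row with entries $\ov{(r|\theta_\alpha)}$. Lift $G$ to a matrix over $\mc V((\partial^{-1}))$. Since $C(1-GC)\equiv0$, Lemma \ref{lem:gauge} applies to the elements $n_\beta=\sum_\alpha\theta_\alpha\otimes(1-GC)_{\alpha\beta}$. It gives $\rho=(\rho G)\ov C$. Together with \eqref{eq:generate}, this is condition \eqref{eq:criterion} for $r$, so $\mc V^D=\mc O$. Lastly, if a system $\ov CX=B$ is solvable, then $GB$ is a solution, since $\ov CGB=\ov CG\ov CX=B$. So the formula for the bracket follows from (a).
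\end{proof}

\begin{remark}
For $C$ invertible over $\mc V((\partial^{-1}))$, part (b), applied with $\mc I=0$ and with $\Theta=\mc I$, gives \cite[Thm.2.2]{DSKV14a}. Part (b) also shows that inverting $C$ only modulo $\mc I$, as in \cite{LSS23}, always produces a PVA. For $\ov C=0$ and $G=0$, part (c) is the Hamiltonian reduction.
\end{remark}

\subsection{Reduction by a prime ideal}

Suppose that $\mc I$ is prime, and let $\mc K$ be the field of fractions of $\mc A$. By Lemma \ref{lem:localization}, the localization $\mc V_{\mc I}$ is a PVA. Its quotient by the differential ideal $\mc I\mc V_{\mc I}$ is $\mc K$. We denote by $\mc K^D\subset\mc K$ the set of observables for this ideal and the space of constraints $\Theta+\mc I\mc V_{\mc I}$.

\begin{theorem}\label{thm:prime}
Let $\mc V$ be a (non-local) PVA, let $\mc I$ be any prime differential ideal, and let $\Theta\supset\mc I$ be any subspace of $\mc V$.
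\begin{enumerate}[(a)]
\item $\mc K^D$ is a differential subfield of $\mc K$ and a PVA. It contains $\mc O$, and its $\lambda$-bracket extends the Dirac $\lambda$-bracket of $\mc O$.
\item If $\theta_1,\dots,\theta_m$ generate the constraints, then $\mc K^D$ consists of the classes of those $b\in\mc V_{\mc I}$ which are gauge invariant:
\begin{equation}\label{eq:invariant}
\sum_\beta\ov{\{{\theta_\beta}_{\lambda+\partial}b\}}_\to X_\beta(\lambda)=0
\quad\text{for all }X\in\Ker\ov C\subset\mc K((\partial^{-1}))^m.
\end{equation}
There is a matrix $G$ over $\mc K((\partial^{-1}))$ with $\ov CG\ov C=\ov C$, and for any such $G$ the $\lambda$-bracket is given by \eqref{eq:DSKV} with $G$ in place of $C^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim is Theorem \ref{thm:main}(c),(d) for $\mc V_{\mc I}$. For $\theta\in\mc I$ and $s\notin\mc I$ we have $(\theta/s\,|\,\cdot)\equiv s^{-1}(\theta|\,\cdot)$. Hence first class lifts for $\mc V$ remain first class for $\mc V_{\mc I}$. This proves (a).

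For the same reason, and because both sides of \eqref{eq:generate} are derivations in $a$, the $\theta_\alpha$ still generate the constraints after localization. By \eqref{eq:criterion}, $\bar b\in\mc K^D$ if and only if the row with entries $\ov{(b|\theta_\beta)}$ is a left linear combination of the rows of $\ov C$. Over a skewfield, this holds if and only if the row annihilates $\Ker\ov C$, which is \eqref{eq:invariant}. For $G$ we can take any linear extension of a right inverse of $\ov C$ on its image. It remains to apply Theorem \ref{thm:finite}(c).
\end{proof}

\begin{remark}
In the situation of part (b), two solutions of \eqref{eq:system} differ by an arbitrary element of $\Ker\ov C$. So $\mc K^D$ is exactly the set of $\bar b$ for which the right side of \eqref{eq:formula} does not depend on the chosen solution.
\end{remark}

\subsection{Compatible \texorpdfstring{$\lambda$}{lambda}-brackets}

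We call two PVA $\lambda$-brackets on $\mc V$ \emph{compatible} if all their linear combinations are PVA $\lambda$-brackets. The next result is a PVA version of the bi-Hamiltonian reduction of Casati, Magri and Pedroni \cite{CMP92}. It contains \cite[Thm.2.3]{DSKV14a}.

\begin{theorem}\label{thm:compatible}
Let $\{\cdot\,_\lambda\,\cdot\}_0$ and $\{\cdot\,_\lambda\,\cdot\}_1$ be compatible PVA $\lambda$-brackets on $\mc V$, with $\{\Theta_\lambda\mc V\}_0\subset\mc I((\lambda^{-1}))$. Define $\mc O$ and $\mc K^D$ using $\{\cdot\,_\lambda\,\cdot\}_1$.
\begin{enumerate}[(a)]
\item Suppose that $\mc O=\mc A$, or that $\mc A$ is a field, or that the hypotheses of Theorem \ref{thm:finite}(c) hold. Then $\{\cdot\,_\lambda\,\cdot\}_0$ induces a PVA $\lambda$-bracket on $\mc O$, compatible with $\{\cdot\,_\lambda\,\cdot\}_1^D$.
\item If $\mc I$ is prime, the same conclusion holds for $\mc K^D$.
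\end{enumerate}
\end{theorem}
\begin{proof}
Since $\mc I\subset\Theta$, the bracket $\{\cdot\,_\lambda\,\cdot\}_0$ descends to $\mc A$. For $z\in\mb F$, consider $\{\cdot\,_\lambda\,\cdot\}_1+z\{\cdot\,_\lambda\,\cdot\}_0$. The operators $\ov{(\theta|a)}$, for $\theta\in\Theta$ and $a\in\mc V$, do not depend on $z$. Hence the first class lifts, the algebra $\mc O$ and the hypotheses of (a) do not depend on $z$. The corresponding Dirac bracket is $\{\cdot\,_\lambda\,\cdot\}_1^D+z\{\cdot\,_\lambda\,\cdot\}_0$. By Theorems \ref{thm:main} and \ref{thm:finite}, it is a PVA $\lambda$-bracket on $\mc O$ for every $z$. Comparing $z=0$ and $z=1$, we see that $\mc O$ is a PVA subalgebra of $(\mc A,\{\cdot\,_\lambda\,\cdot\}_0)$. This proves (a).

By Lemma \ref{lem:localization} and the Leibniz rules, the assumptions of the theorem pass to $\mc V_{\mc I}$. So (b) follows from (a).
\end{proof}

\section{Dirac reduction for non-local Poisson structures}\label{sec:rational}

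Let $\mc K$ be a differential field. An operator $X\in\mc K((\partial^{-1}))$ is \emph{rational} if it lies in the subskewfield $\mc K(\partial)$ generated by $\mc K[\partial]$. By \cite[Prop.3.4]{CDSK12}, this holds if and only if $B\circ X\in\mc K[\partial]$ for some non-zero $B\in\mc K[\partial]$. An operator over a differential domain is rational if it is rational over the field of fractions.

For $i\geq0$ and $j\geq1$, let $h_{ij}$ be the coefficient of $\partial^{-j}$ in $\partial^i\circ X$, and let $h(X)=(h_{ij})$. Part (a) below is the differential analogue of Kronecker's criterion in terms of Hankel matrices.

\begin{lemma}\label{lem:hankel}
\begin{enumerate}[(a)]
\item $X\in\mc K((\partial^{-1}))$ is rational if and only if the matrix $h(X)$ has finite rank.
\item If $X\in\mc K(\partial)$ has coefficients in a differential subfield $\mc K'$, then $X\in\mc K'(\partial)$.
\item Let $\mc V$ be a differential domain and let $\mc I$ be a prime differential ideal. If $X\in\mc V((\partial^{-1}))$ is rational, then so is $\ov X\in(\mc V/\mc I)((\partial^{-1}))$.
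\end{enumerate}
\end{lemma}
\begin{proof}
For $B=\sum b_i\partial^i\in\mc K[\partial]$, the operator $B\circ X$ is differential if and only if $\sum_ib_ih_{ij}=0$ for all $j$. So finite rank implies rationality. Conversely, let $B\circ X$ be differential, with $B\neq0$ of order $d$. Writing $\partial^i=Q\circ B+B'$ with $B'$ of order less than $d$, we see that every row of $h(X)$ is a linear combination of the first $d$ rows. This proves (a).

Each $h_{ij}$ is a universal $\mb Z$-linear combination of derivatives of the coefficients of $X$. The rank is at most $d$ if and only if all minors of size $d+1$ vanish. This condition does not depend on the ambient field, and it is preserved modulo $\mc I$. So (b) and (c) follow from (a).
\end{proof}

We call a $\lambda$-bracket on a differential domain \emph{rational} if all the operators $(b|a)$ are rational.

\begin{theorem}\label{thm:rational}
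In the setting of Theorem \ref{thm:prime}, suppose that $\mc V$ is a domain and that its $\lambda$-bracket is rational. Then the $\lambda$-bracket of the PVA $\mc K^D$ is rational.
\end{theorem}
\begin{proof}
By the quotient rule, the $\lambda$-bracket of $\mc V_{\mc I}$ is rational. By Lemma \ref{lem:hankel}(c), $\ov{(b|a)}\in\mc K(\partial)$ for all $a,b\in\mc V_{\mc I}$. Let $u=a+\sum\theta_j\otimes X_j$ be a first class lift, so that
$$
\ov{(\theta|a)}+\sum_j\ov{(\theta|\theta_j)}\circ\ov X_j=0
$$
for all constraints $\theta$. Apply to these equations a projection of left $\mc K(\partial)$-vector spaces $\mc K((\partial^{-1}))\to\mc K(\partial)$. It shows that the lift can be chosen with $\ov X_j\in\mc K(\partial)$. Then $\ov{(b|u)}\in\mc K(\partial)$. For $\bar b\in\mc K^D$, this operator has coefficients in $\mc K^D$ by Theorem \ref{thm:prime}. So it lies in $\mc K^D(\partial)$ by Lemma \ref{lem:hankel}(b).
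\end{proof}

Now let $\mc V$ be an algebra of differential functions in $u_1,\dots,u_\ell$, in the sense of \cite{BDSK09}, which is a domain. For $f\in\mc V$, let $D_f$ be the row with entries $\sum_n\frac{\partial f}{\partial u_i^{(n)}}\partial^n$. A \emph{non-local Poisson structure} on $\mc V$ is an $\ell\times\ell$ matrix $H$ of rational operators over $\mc V$ such that the Master Formula $(g|f)=D_g\circ H\circ D_f^*$ defines a PVA $\lambda$-bracket.

Let $\theta_\alpha=u_{\ell-m+\alpha}+p_\alpha$, where the $p_\alpha$ do not depend on $u_{\ell-m+1},\dots,u_\ell$ or their derivatives, and let $\Theta=\mc I$ be the differential ideal they generate. Assume that $\mc I$ is prime and contains no non-zero differential polynomial in $u_1,\dots,u_{\ell-m}$. By \cite[Prop.4.1]{DSKV14a}, $\mc A$ is an algebra of differential functions in $u_1,\dots,u_{\ell-m}$. Its Frechet derivative is induced by $\widetilde D_f=D_f'-D_f''\circ D_p$, where $D_f=(D_f',D_f'')$ is split into its first $\ell-m$ and last $m$ entries.

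\begin{corollary}
Let $H$ be a non-local Poisson structure on $\mc V$, and let $C=D_\theta HD_\theta^*$. Suppose that $\ov CX=\ov{D_\theta H}$ for some $X\in\Mat_{m\times\ell}\mc A((\partial^{-1}))$. Then the upper left $(\ell-m)\times(\ell-m)$ block $H^D$ of the matrix
$$
\widetilde H=\ov H-\ov{HD_\theta^*}\,X
$$
is independent of $X$, and it is a non-local Poisson structure on $\mc A$.
\end{corollary}
\begin{proof}
For $a=f$, the symbol of $X\ov{D_f^*}$ solves \eqref{eq:system}. By Theorem \ref{thm:finite}, $\mc A$ is a PVA, and $\{\bar f_\lambda\bar g\}^D$ is the symbol of $\ov{D_g}\,\widetilde H\,\ov{D_f^*}$. In particular, $\widetilde H$ does not depend on $X$. Since $\bar\theta_\alpha=0$, we have $\ov{D_\theta}\,\widetilde H=0$ and $\widetilde H\,\ov{D_\theta^*}=0$. Since $D_f=(\widetilde D_f,0)+D_f''\circ D_\theta$, the Dirac bracket is given by the Master Formula on $\mc A$ with the matrix $H^D$. This matrix is rational by Theorem \ref{thm:rational}.
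\end{proof}

\begin{remark}
In \cite[Prop.5.4(c), Cor.6.3(c), Prop.7.1(c)]{DSKV14a} it is assumed that certain rational matrices over $\mc V$ remain rational over the domain $\mc V/\mc I$. The remarks following these statements conjecture that this is automatic. Lemma \ref{lem:hankel}(c), applied to each entry, proves that it is.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Current algebra constraints at an arbitrary level}

Let $\mf a$ be a finite-dimensional Lie algebra with a symmetric invariant bilinear form $\kappa$. Let $j$ be a linear map from $\mf a$ to a PVA $\mc V$ such that $\{j(a)_\lambda j(b)\}=j([a,b])+\kappa(a,b)\lambda$. For any $\chi\in\mf a^*$, let $\Theta=\mc I$ be the differential ideal generated by the elements $j(a)-\chi(a)$. In a basis $\{a_\alpha\}$ of $\mf a$ we have
$$
\ov C_{\alpha\beta}(\partial)=\chi([a_\beta,a_\alpha])+\kappa(a_\alpha,a_\beta)\partial.
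$$
This is a matrix over the field $\mb F(\partial)$, so a matrix $G$ as in Theorem \ref{thm:finite}(c) exists. Hence $\mc O\subset\mc V/\mc I$ is a PVA for all $\kappa$ and $\chi$.

For instance, let $\mc V$ be the affine PVA of $\mf{sl}_3$, with $\{a_\lambda b\}=[a,b]+\tr(ab)\lambda$. Take the constraints $E_{13}-1$ and $\diag(1,-2,1)$. Then $\ov C=\diag(0,6\partial)$, and $\mc O$ is the kernel of $\{{E_{13}}_\lambda\,\cdot\}$ on $\mc A$. With $x=E_{11}-E_{33}$, this kernel contains
$$
E_{12},\quad E_{23},\quad E_{21}-\tfrac12xE_{23},\quad E_{32}+\tfrac12xE_{12},\quad E_{31}+\tfrac14x^2+\tfrac12x'.
$$
These five elements and $x$ freely generate the differential algebra $\mc A$. In these variables $\{{E_{13}}_\lambda\,\cdot\}=-2\sum_n\lambda^n\,\partial/\partial x^{(n)}$. So $\mc O$ is the algebra of differential polynomials in the five elements. Its $\lambda$-bracket is non-local:
$$
\{{E_{12}}_\lambda E_{23}\}^D=1-\tfrac32E_{23}(\lambda+\partial)^{-1}E_{12}.
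$$

\subsection{Observables which are not closed under the bracket}

\begin{proposition}\label{prop:counter}
There exist a local PVA $\mc V$ and a finitely generated prime differential ideal $\Theta=\mc I$ such that $\{\mc O_\lambda\mc O\}^D\not\subset\mc O((\lambda^{-1}))$.
\end{proposition}
\begin{proof}
Let $L=\mb F[e^{\pm1}][[s]]$, and let $L_0\subset L$ be the subring of series all of whose monomials $s^ie^k$ satisfy $2i+3k\geq0$. This subring is closed in the $s$-adic topology. The element $q=e+s\in L_0$ has the inverse $\sum_{k\geq0}(-s)^ke^{-k-1}$ in $L$. Hence
\begin{equation}\label{eq:notin}
s^Nq^{-1}\notin L_0\quad\text{for all }N\geq0.
\end{equation}
Consider the domain $R=L_0+tL[t]\subset L[t]$, with $\partial R=0$. Let $\mc V$ be the algebra of differential polynomials over $R$ in $x_1,x_2,y_1,y_2,\psi,\zeta,\theta_1,\theta_2$. Define an $R$-bilinear $\lambda$-bracket by
$$
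\{{x_1}_\lambda y_1\}=\{{x_2}_\lambda y_2\}=\{\psi_\lambda\zeta\}=1,\qquad
\{{x_2}_\lambda\theta_1\}=1-s\lambda,\qquad\{{x_2}_\lambda\theta_2\}=t^2,
$$
with all other brackets of generators zero or determined by skewsymmetry. These brackets have central coefficients, so $\mc V$ is a local PVA \cite{BDSK09}.

Let $\mc I$ be the differential ideal generated by
$$
x_2,\quad\theta_1,\quad\theta_2,\quad\psi,\quad\varphi=q\zeta'-\zeta-ty_1y_2.
$$
The relation $\partial^n\varphi=0$ expresses $\zeta^{(n)}$ in terms of $\zeta^{(n+1)}$. So $\mc A$ is a direct limit of polynomial rings over $R$, and $\mc I$ is prime. Up to adjoints, the non-zero entries of $C$ are
$$
(\theta_1|x_2)=1-s\partial,\quad(\theta_2|x_2)=t^2,\quad(\varphi|x_2)=-ty_1,\quad(\varphi|\psi)=q\partial-1.
$$
Put $E=t(q\partial-1)^{-1}=\sum_{k\geq1}tq^{-k}\partial^{-k}\in R((\partial^{-1}))$. Among the five constraints, only $\varphi$ has a non-zero bracket with $x_1$, and $(\varphi|x_1)=-ty_2$. Hence $u=x_1+\psi\otimes(E\circ y_2)$ is a first class lift of $x_1$.

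Next we show that $t\zeta$ is an observable. Its only non-zero bracket with the five constraints is $(t\zeta|\psi)=t=E\circ(\varphi|\psi)$. By \eqref{eq:criterion}, it suffices to find $U_1,U_2\in\mc V((\partial^{-1}))$ such that
\begin{equation}\label{eq:need}
tE\circ y_1=U_1\circ(1-s\partial)+U_2\,t^2.
\end{equation}
Write $z=\lambda^{-1}$. The symbol of the left side is $t^2\sum_{j\geq0}y_1^{(j)}m_j$, where
$$
m_j=(-q)^j(q\lambda-1)^{-j-1}=(-q)^jz^{j+1}(q-z)^{-j-1}\in L[[z]].
$$
Let $n_j=\lfloor(j-1)/2\rfloor$. The substitution $z=s$ is a homomorphism $L[[z]]\to L$ with kernel $(z-s)L[[z]]$. It sends $z^{-n_j}m_j$ to $(-q)^js^{j+1-n_j}e^{-j-1}$. This element lies in $L_0$, because its monomials $s^ie^k$ satisfy $2i+3k\geq j-1-2n_j\geq0$. Since $z-s=z(1-s\lambda)$, we get
$$
t^2m_j\in z^{n_j+1}t^2L[[z]]\,(1-s\lambda)+z^{n_j}L_0\,t^2.
$$
We have $t^2L\subset R$, $L_0\subset R$ and $n_j\to\infty$. So we can multiply by $y_1^{(j)}$ and sum over $j$, which gives \eqref{eq:need}.

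Now $\{{x_1}_\lambda t\zeta\}^D$ is the symbol of $(t\zeta|u)=tE\circ y_2$. Its coefficient of $\lambda^{-1}$ is $r=t^2q^{-1}y_2$. Suppose that $r$ is an observable. Then \eqref{eq:criterion} holds for $a=r$, with the sum running over the five constraints. Let $U_1,U_2,U_\varphi$ be the coefficients of $\theta_1,\theta_2,\varphi$. Taking $\theta=\psi$ gives $U_\varphi\circ(q\partial-1)\equiv0$, so $U_\varphi\equiv0$, as $\mc A$ is a domain. Taking $\theta=x_2$ then gives
$$
t^2q^{-1}\equiv U_1\circ(1-s\partial)+U_2\,t^2.
$$
We set all the differential variables to zero and take the coefficient of $t^2$. This gives $q^{-1}=Z(1-s\lambda)+Y$, with $Z\in L((z))$ and $Y\in L_0((z))$. Multiplying by $z^N$ for large $N$ and substituting $z=s$, we get $s^Nq^{-1}\in L_0$. This contradicts \eqref{eq:notin}.
\end{proof}

\end{document}
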